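\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\Proof{{\sl Proof.}\ }
\def\Tr{\mathrm{Tr}}
\def\V{\mathfrak{V}}
\def\op{\mathrm{op}}

\title{Stably Wild Automorphisms of Relatively Free Associative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free algebra of rank $n\geq 5$ of every proper noncommutative variety of associative algebras over an infinite field has a wild automorphism. This automorphism does not lift to the free associative algebra, and both properties persist after any number of variables is adjoined. In particular, the algebras of generic $d\times d$ matrices have stably wild automorphisms for all $d\geq 2$.
\end{abstract}

\maketitle

\tableofcontents

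\section{Introduction}

Let $A_n$ be the free associative algebra of rank $n$ over an infinite field $K$. All algebras in this paper have a unit. Let $\V$ be a variety of associative algebras with ideal of identities $T$, and let $F_n=A_n/T$ be its free algebra of rank $n$. We call $\V$ {\em proper} if $T\neq 0$, and {\em noncommutative} if it contains a noncommutative algebra. An endomorphism is recorded as the tuple of the images of the generators.

An {\em elementary} automorphism sends one generator $x$ to $\alpha x+f$, where $0\neq\alpha\in K$ and $f$ does not involve $x$, and fixes the others. Products of elementary automorphisms are {\em tame}, and all other automorphisms are {\em wild}. An automorphism of $F_n$ extends to every $F_m$ with $m\geq n$ by fixing the new generators. It is {\em stably wild} if all these extensions are wild. We call it {\em stably liftable} if one of them is induced by an automorphism of $A_m$. Elementary automorphisms lift, so an automorphism that is not stably liftable is stably wild.

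In 1979, Bergman \cite{Bergman} found wild automorphisms of two-generated relatively free algebras, among them the automorphism
\[
(z,\ y+[z,y]^2)
\]
of the algebra of two generic $2\times 2$ matrices. In 1993, Bryant and Drensky \cite{BD} gave a trace test for liftability that examines the lowest terms of an automorphism. Shestakov and Umirbaev \cite{SU25} showed that Bergman's automorphism cannot be approximated by tame ones. In rank three and characteristic zero, the Nagata automorphism of the polynomial algebra and the Anick automorphism of $A_3$ are wild \cite{SU04,U07}. Both become tame after one variable is added \cite{Smith}.

In 2026, Umirbaev \cite{U26} used algebraic $K$-theory to prove that
\[
\sigma=(x_1+[x_2,x_3]x_1,x_2,\ldots,x_n)
\]
is a wild automorphism of the free metabelian associative algebra for every $n\geq 3$. He also obtained a wild automorphism of the free metabelian Lie algebra, which answered a question from \cite{UII}. The map $\sigma$ is invertible because $1+[x_2,x_3]$ is a unit of the metabelian algebra. No such unit exists once $\V$ contains the $2\times 2$ matrices. We know of no earlier wild automorphism of an algebra of $n\geq 4$ generic matrices of size $d\geq 2$.

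The main result of this paper treats all varieties at once. {\em If $\V$ is proper and noncommutative and $n\geq 5$, then $F_n$ has an automorphism that is not stably liftable.} The automorphism is given by an explicit formula. Only two nontrivial varieties are excluded, the commutative one and the variety of all associative algebras. Our method says nothing about these two. For some varieties we reach rank two or three, but we do not know whether the bound $5$ can be lowered in general.

In place of a unit we use an invertible $2\times 2$ matrix. It is the conjugate of an elementary matrix by another elementary matrix whose entry is a trace. The trace does not belong to the algebra, but the entries of the conjugate do, by the Cayley--Hamilton theorem. Matrices of this shape go back to Swan's examples of the failure of excision \cite{Swan}. A lift of the automorphism would give a second factorization of this matrix into elementary ones, and we show that the two factorizations are incompatible. The idea of drawing such an obstruction from $K_2$ of a polynomial algebra is taken from \cite{U26}.

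Here is the plan of the paper. Section 2 shows that the matrix just described does not come from an invertible matrix over a free associative algebra. Section 3 explains how to pass from matrices to automorphisms and back. The main theorem is proved in Section 4. In Section 5 we record what it gives for generic matrices.

\section{Invertibility of Matrices}

Let $B$ be a free associative algebra of finite rank over $K$, with commutator ideal $C$. By Cohn's theorem \cite[Theorem 2.4.4]{Cohn}, an invertible matrix over $B$ whose constant term is the identity is a product of elementary matrices; see also \cite[Lemma 1]{U26}. We shall use the following test.

\begin{proposition}[{\cite[Proposition 1]{U26}}]\label{p1}
Let $S$ be a square matrix with entries in $C$. If $I+S$ is invertible over $B$, then $\Tr(S)\in [B,C]+C^2$.
\end{proposition}

We need a second test, in which commutativity is replaced by the identities of $M_r(K)$. We use the notation of Formanek \cite{Formanek}. For $g\in K[t_1,\ldots,t_r]$ define $g[z;w_1,\ldots,w_{r-1}]$ by linearity in $g$ and the rule
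\[
t_1^{e_1}\cdots t_r^{e_r}\ \longmapsto\ z^{e_1}w_1z^{e_2}\cdots w_{r-1}z^{e_r}.
\]
If $Z$ is a diagonal matrix with entries $\lambda_1,\lambda_2,\ldots$, then the $(i,j)$-entry of $g[Z;W_1,\ldots,W_{r-1}]$ is
\begin{equation}\label{f1}
\sum g(\lambda_{i_1},\ldots,\lambda_{i_r})\,(W_1)_{i_1i_2}\cdots (W_{r-1})_{i_{r-1}i_r},
\end{equation}
summed over all sequences with $i_1=i$ and $i_r=j$. Put
\[
\Delta_r=\prod_{1\leq i<j\leq r}(t_j-t_i).
\]

\begin{proposition}\label{p2}
Let $B=K\langle z,y,u\rangle$ and $r\geq 2$. Let $f\in K[t_1,\ldots,t_r]$ be symmetric with $f(0)\neq 0$, and let $s=t_1+\cdots+t_r+\mu$ with $\mu\in K$. Set
\[
c_k=u\cdot(s^kf\Delta_r)[z;y,\ldots,y],\qquad
\Gamma=\begin{pmatrix}1-c_1&c_0\\ -c_2&1+c_1\end{pmatrix}.
\]
Then no invertible matrix over $B$, of any size, is congruent to $\Gamma\oplus I$ modulo the identities of $M_r(K)$.
\end{proposition}

For a symmetric polynomial $f$ in $r$ variables and an $r\times r$ matrix $Z$, write $f(Z)$ for the value of $f$ at the eigenvalues of $Z$. It is a scalar that depends polynomially on $Z$.

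\begin{lemma}\label{l1}
If $f$ is symmetric, then for all $r\times r$ matrices
\[
(f\Delta_r)[Z;W_1,\ldots,W_{r-1}]=f(Z)\,\Delta_r[Z;W_1,\ldots,W_{r-1}].
\]
\end{lemma}
\Proof Both sides are polynomial in the matrices and commute with simultaneous conjugation. So we may work over the algebraic closure and take $Z$ diagonal. Then only permutations $i_1,\ldots,i_r$ of $1,\ldots,r$ contribute to (\ref{f1}), and $f$ has the same value on all of them. $\Box$

\medskip

Thus $\Tr(Z)\,\Delta_r[Z;Y,\ldots,Y]$ is a noncommutative polynomial in $Z$ and $Y$. For example, $\Tr(Z)[Z,Y]=[Z^2,Y]$ when $r=2$. The trace of an independent matrix is not absorbed in this way.

\begin{lemma}\label{l2}
$(a)$ For $r\geq 2$ there is no $p\in K\langle z,y,h\rangle$ such that
\[
p(Z,Y,H)=\Tr(H)\,\Delta_r[Z;Y,\ldots,Y]
\]
for all $Z,Y,H\in M_r(K)$.

$(b)$ The algebra $M_2(K)$ has no nonzero multihomogeneous identity of degree $4$ whose degree in $z$ is $2$ or $3$.
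\end{lemma}
\Proof Let $p$ be homogeneous of degree $r$ in the letters other than $z$. Write
\[
p=\sum_w g_w[z;w_1,\ldots,w_r],\qquad g_w\in K[t_1,\ldots,t_{r+1}],
\]
where $w=w_1\cdots w_r$ runs over the words in those letters. Substitute $\mathrm{diag}(\lambda_1,\ldots,\lambda_r)$ for $z$ and generic $r\times r$ matrices for the other letters. Denote by $W_k$ the matrix substituted for $w_k$.

Take a sequence $i_1,\ldots,i_{r+1}$ containing each of $1,\ldots,r$, so that $i_k=i_l$ for exactly one pair $k<l$. We claim that the coefficient of
\begin{equation}\label{f2}
(W_1)_{i_1i_2}\cdots (W_r)_{i_ri_{r+1}}
\end{equation}
in the $(i_1,i_{r+1})$-entry of $p$ is $g_w(\lambda_{i_1},\ldots,\lambda_{i_{r+1}})$.

View the factors of (\ref{f2}) as $r$ labelled arrows. By (\ref{f1}), the contributing terms correspond to the walks from $i_1$ that use each arrow once. The only vertex that can have two outgoing arrows is $i_k$. A walk that leaves it first towards $i_{l+1}$ is forced on to $i_{r+1}$, and never returns to the other arrow. Hence the walk is unique, and the claim follows.

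$(a)$ Since $K$ is infinite, we may take $p$ homogeneous of degrees $\binom r2$, $r-1$ and $1$ in $z$, $y$ and $h$. Let $g=g_w$ for $w=hy\cdots y$. If $(k,l)\neq(1,2)$, then (\ref{f2}) contains an off-diagonal entry of $H$, so it does not occur on the right-hand side. Therefore $g$ vanishes on the hyperplane $t_k=t_l$. There are $\binom{r+1}2-1>\binom r2$ such hyperplanes, so $g=0$. But the sequence $1,1,2,\ldots,r$ gives
\[
g(\lambda_1,\lambda_1,\lambda_2,\ldots,\lambda_r)=\Delta_r(\lambda_1,\ldots,\lambda_r),
\]
a contradiction.

$(b)$ If the degree in $z$ is $2$, apply the claim with $r=2$. Each $g_w$ is a quadratic form vanishing on three planes, hence is zero. If the degree in $z$ is $3$, the identity has the form $g[z;y]$. Its $(1,2)$-entry is $g(\lambda_1,\lambda_2)Y_{12}$, so $g=0$. $\Box$

\medskip

Now let $O$ be a polynomial algebra over $K$ in finitely many variables. Let $E(O)$ be the stable elementary group, $St(O)$ the Steinberg group, and $K_2(O)$ the kernel of $St(O)\to E(O)$; see \cite{Milnor}. Quillen \cite[\S 6, Theorem 8]{Quillen} proved that $K_2(K)\to K_2(O)$ is an isomorphism.

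Fix two $K$-derivations $\partial,\partial'$ of $O$, and for $P,Q\in E(O)$ put
\[
\kappa(P,Q)=\Tr\big(P^{-1}\partial P\cdot \partial'Q\,Q^{-1}\big).
\]
The next lemma is an explicit form of the Dennis trace on $K_2$. A matrix is called {\em unitriangular} if it is upper unitriangular for some ordering of the indices.

\begin{lemma}\label{l3}
There is a function $\beta:E(O)\to O$ that vanishes on unitriangular matrices and satisfies
\[
\beta(PQ)=\beta(P)+\beta(Q)+\kappa(P,Q).
\]
\end{lemma}
\Proof Put $\ell(P)=P^{-1}\partial P$ and $\rho(P)=\partial'P\,P^{-1}$. Then
\[
\ell(PQ)=Q^{-1}\ell(P)Q+\ell(Q),\qquad \rho(QR)=\rho(Q)+Q\rho(R)Q^{-1}.
\]
It follows that
\[
\kappa(P,Q)+\kappa(PQ,R)=\kappa(P,QR)+\kappa(Q,R).
\]
So $\widetilde E=E(O)\times O$ is a group under
\[
(P,f)(Q,g)=(PQ,\ f+g+\kappa(P,Q)).
\]

If $P$ and $Q$ are unitriangular for the same ordering, then $\kappa(P,Q)=0$. Hence the pairs $(P,0)$, with $P$ unitriangular for a fixed ordering, form a subgroup. Each Steinberg relation involves only matrices that are unitriangular for one ordering. Therefore the pairs $(e_{ij}(f),0)$ satisfy the Steinberg relations and define a homomorphism $St(O)\to\widetilde E$.

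Since $\kappa$ vanishes on constant matrices, this homomorphism kills $K_2(K)=K_2(O)$. It therefore has the form $P\mapsto (P,\beta(P))$ on $E(O)$, and $\beta$ has the required properties. $\Box$

\medskip

{\bf Proof of Proposition \ref{p2}.} Let $Z,Y,U,H,W$ be generic $r\times r$ matrices, and let $O$ be the polynomial algebra in their entries. Define $\partial$ by $\partial Z=H$ and $\partial'$ by $\partial'U=W$, both being zero on the remaining matrices. A bar denotes the substitution of $Z,Y,U$ for $z,y,u$. It turns a matrix over $B$ into a block matrix over $O$.

Suppose that $G$ is invertible over $B$ and $\bar G=\bar\Gamma\oplus I$. We compute $\beta(\bar G)$ in two ways.

The constant term of $G$ is the identity, so $G=G_1\cdots G_N$ with $G_j$ elementary over $B$. Each $\bar G_j$ is unitriangular. By Lemma \ref{l3},
\[
\beta(\bar G)=\sum_{j=2}^N\kappa(\bar G_1\cdots \bar G_{j-1},\ \bar G_j).
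\]
The blocks of all these matrices and of their inverses are noncommutative polynomials in $Z,Y,U$. So $\beta(\bar G)$ is a linear combination of traces of words in $Z,Y,U,H,W$, each containing $W$ exactly once. Setting $U=0$ and rotating the words, we get
\begin{equation}\label{f3}
\beta(\bar G)|_{U=0}=\Tr\big(W\,p(Z,Y,H)\big)
\end{equation}
for some $p\in K\langle z,y,h\rangle$.

On the other hand, put $\tau=\Tr(Z)+\mu$. Lemma \ref{l1} gives
\[
\bar c_k=\tau^k\bar c_0,\qquad \bar c_0=f(Z)\,U\,\Delta_r[Z;Y,\ldots,Y].
\]
Hence $\bar\Gamma=PQP^{-1}$, where
\[
P=\begin{pmatrix}I&0\\ \tau I&I\end{pmatrix},\qquad
Q=\begin{pmatrix}I&\bar c_0\\ 0&I\end{pmatrix}.
\]
The matrices $P$, $Q$, $P^{-1}$ are unitriangular, and $\kappa(PQ,P^{-1})=0$ because $\partial'\tau=0$. Thus
\begin{align*}
\beta(\bar G)=\kappa(P,Q)&=\partial\tau\cdot\Tr(\partial'\bar c_0)\\
&=f(Z)\,\Tr(H)\,\Tr\big(W\Delta_r[Z;Y,\ldots,Y]\big).
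\end{align*}
Since $W$ is generic, comparison with (\ref{f3}) yields
\[
p(Z,Y,H)=f(Z)\,\Tr(H)\,\Delta_r[Z;Y,\ldots,Y].
\]
Take the component of degree $\binom r2$ in $Z$ and divide it by $f(0)$. The result contradicts Lemma \ref{l2}$(a)$. $\Box$

\section{Matrices and Automorphisms}

In this section $K$ is algebraically closed, and $\V$ is proper and noncommutative. Recall that $T$ is multihomogeneous, because $K$ is infinite.

Let $UT(a,b)\subseteq M_{a+b}(K)$ be the algebra of block upper triangular matrices with diagonal blocks of sizes $a,b\geq 1$. It satisfies no identity of degree less than $2(a+b)$. Indeed, the matrix units $E_{11},E_{12},E_{22},E_{23},\ldots$ have a nonzero product in only one order, so they isolate any monomial of a multilinear polynomial of such a degree. We may therefore define
\[
D=\max\{a+b\mid UT(a,b)\in\V\},
\]
with $D=1$ if $\V$ contains none of these algebras. If $M_i(K)\in\V$, then $i\leq D$, since $UT(1,i-1)\subseteq M_i(K)$ for $i\geq 2$.

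Let $B$ be one of $K\langle z\rangle$, $K\langle z,y\rangle$, $K\langle z,y,u\rangle$. Name the generators of $A_n$ so that they are the generators of $B$ together with $x_1,x_2,\ldots$. The algebra $B^e=B\otimes B^{\op}$ acts by $(p\otimes q)h=phq$. For a $k\times k$ matrix $N$ over $B^e$, let $\phi_N$ be the endomorphism
\[
x\mapsto x+Nx,\qquad x=(x_1,\ldots,x_k)^t,
\]
fixing all other generators. We use the same symbol on $A_n$ and on $F_n$.

\begin{lemma}\label{l4}
The endomorphism $\phi_N$ is an automorphism of $F_n$ in each of the following cases.

$(a)$ $N^2$ annihilates $M_D(K)^k$ for every homomorphism $B\to M_D(K)$.

$(b)$ $M_2(K)\notin\V$, and the entries of $N$ lie in $C\otimes B^{\op}$.
\end{lemma}
\Proof The elements $\theta\in B^e$ with $\theta x_1\in T$ form a two-sided ideal. Let $\Lambda$ be the quotient of $B^e$ by this ideal. If $I+N$ has an inverse $I+N'$ over $\Lambda$, then $\phi_{N'}$ is inverse to $\phi_N$ on $F_n$. So it suffices to show that the entries of $N^2$ annihilate every simple $\Lambda$-module. They then lie in the Jacobson radical, and $I-N^2$ is invertible.

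Put $R=B/(B\cap T)$. The algebra $\Lambda$ is a quotient of $R\otimes R^{\op}$, which satisfies a polynomial identity by Regev's theorem \cite{Regev}. Simple modules over a finitely generated PI-algebra are finite dimensional \cite{AP}. Hence every simple $\Lambda$-module has the form $\mathrm{Hom}(X',X)$ for simple $R$-modules $X,X'$ of dimensions $i,j$. The algebras $M_i(K)$ and $M_j(K)$ are quotients of $R$, so they belong to $\V$. In case $(b)$ this forces $i=j=1$, and the entries of $N$ act as zero.

Suppose that $X\not\cong X'$. By the density theorem, $B$ maps onto the block diagonal part of $UT(i,j)$. Sending $x_1$ to a nonzero element of the corner $\mathrm{Hom}(X',X)$ gives a surjection $B*K\langle x_1\rangle\to UT(i,j)$. We check that it kills every element of $T$ that is homogeneous in $x_1$. In degree $0$ this holds because $X$ and $X'$ are $R$-modules. In degree $1$ it holds because the corner is a $\Lambda$-module. In higher degrees it holds because the corner has square zero. Thus $UT(i,j)\in\V$, and $i+j\leq D$.

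So either $i+j\leq D$, or $X\cong X'$ and $i\leq D$. Map the generators of $B$ to block diagonal matrices in $M_D(K)$, with blocks $X,X',0$ in the first situation and $X,0$ in the second. Then $\mathrm{Hom}(X',X)$ is a $B^e$-submodule of $M_D(K)$. This proves $(a)$. $\Box$

\medskip

We now attach a matrix over $B$ to an endomorphism $\psi$ of $A_m$, $m\geq n$. It is a specialization of the usual Jacobian matrix.

Fix $b\geq 1$ and a homomorphism $\eta:B\to M_b(K)$. Let $\alpha:A_m\to B$ be the identity on $B$ and zero on $x_1,x_2,\ldots$, and write $\eta$ also for $\eta\alpha$. For every generator $\xi$ of $A_m$ choose a row $v_\xi\in B^b$, and substitute
\[
\xi\ \longmapsto\ \begin{pmatrix}\alpha(\xi)&v_\xi\\ 0&\eta(\xi)\end{pmatrix}\ \in\
\mathcal S=\begin{pmatrix}B&B^b\\ 0&M_b(K)\end{pmatrix}.
\]
Let $d_vf$ be the upper right corner of the value of $f\in A_m$. For a word $w$ we have
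\[
d_vw=\sum_{w=w'\xi w''}\alpha(w')\,v_\xi\,\eta(w'').
\]
The entries of $\eta(w'')$ are scalars. Hence $v\mapsto (d_v\psi(\xi))_\xi$ is an endomorphism of the right $B$-module $B^{bm}$. Denote its matrix by $J(\psi)$.

\begin{lemma}\label{l5}
$(a)$ If $\psi$ is an automorphism of $A_m$, then $J(\psi)$ is invertible.

$(b)$ If $UT(a,b)\in\V$ and $\psi,\psi'$ induce the same endomorphism of $F_m$, then the entries of $J(\psi)-J(\psi')$ are identities of $M_a(K)$.
\end{lemma}
\Proof $(a)$ Composition with $\psi$ permutes the homomorphisms $A_m\to\mathcal S$, and also their diagonal parts. So it maps those with diagonal part $(\alpha,\eta)$ bijectively onto those with diagonal part $(\alpha\psi,\eta\psi)$. On the corners this bijection is $J(\psi)$.

$(b)$ Take any homomorphism $\pi:B\to M_a(K)$. Make the same substitution in $UT(a,b)$, with $\pi\alpha$ in place of $\alpha$ and with arbitrary $a\times b$ matrices $v_\xi$. The elements $\psi(\xi)-\psi'(\xi)$ lie in $T$, so their values are zero. The corners of these values are obtained by applying $\pi(J(\psi)-J(\psi'))$ to $v$. Hence this matrix is zero. $\Box$

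\medskip

Since $\alpha$ and $\eta$ kill the $x_i$, the map $J(\phi_N)$ acts as $I+N$ on $v_{x_1},\ldots,v_{x_k}$ and fixes the other $v_\xi$. Here $p\otimes q$ acts on a row $v$ as $pv\,\eta(q)$.

\section{Wild Automorphisms of Relatively Free Algebras}

\begin{theorem}\label{t1}
Let $\V$ be a proper noncommutative variety of associative algebras over an infinite field $K$, and let $n\geq 5$. Then the free algebra $F_n$ of $\V$ has an automorphism that is not stably liftable. In particular, this automorphism is stably wild.
\end{theorem}
\Proof Since $K$ is infinite, $T\otimes\bar K$ is the ideal of identities of a proper noncommutative variety over the algebraic closure $\bar K$. The endomorphisms below have integer coefficients. Their bijectivity can be checked over $\bar K$, and a lift over $K$ gives a lift over $\bar K$. So we may assume that $K$ is algebraically closed.

In each case we define an automorphism $\phi_N$ and suppose that an automorphism $\psi$ of $A_m$, $m\geq n$, induces its extension to $F_m$. Then $J(\psi)$ is invertible by Lemma \ref{l5}$(a)$, and
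\[
\psi(\xi)=\phi_N(\xi)+f_\xi,\qquad f_\xi\in T.
\]
In the first three cases we take $k=b=1$ and let $\eta$ send the generators of $B$ to zero. The $(\xi,\xi')$-entry of $J(\psi)-J(\phi_N)$ is then the image under $\alpha$ of the left coefficient of $\xi'$ in $f_\xi$.

\smallskip

{\em Case 1: $D=1$.} Let $B=K\langle z\rangle$ and $Nx_1=[z,x_1]$. By Lemma \ref{l4}$(a)$, $\phi_N$ is an automorphism. The elements of $T$ vanish on $K$, and $T$ contains no $[\xi,\xi']$ with $\xi\neq\xi'$. So the $f_\xi$ have no terms of degree less than $3$. Therefore
\[
\det J(\psi)\equiv 1+z \pmod{z^2},
\]
and $J(\psi)$ is not invertible. This is the test of Bryant and Drensky \cite{BD}.

\smallskip

{\em Case 2: $D=2$ and $M_2(K)\notin\V$.} Here we follow \cite{U26}. Let $B=K\langle z,y\rangle$ and $Nx_1=[z,y]x_1$. By Lemma \ref{l4}$(b)$, $\phi_N$ is an automorphism. Since $UT(1,1)\in\V$, Lemma \ref{l5}$(b)$ gives $J(\psi)=I+S$ with $S$ a matrix over $C$. Moreover, the $f_\xi$ have no terms of degree less than $4$. So the quadratic part of $\Tr(S)$ is $[z,y]$. The elements of $[B,C]+C^2$ have no quadratic part, which contradicts Proposition \ref{p1}.

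\smallskip

{\em Case 3: $D=2$ and $M_2(K)\in\V$.} Let $B=K\langle z,y\rangle$ and
\begin{equation}\label{f4}
Nx_1=[z,y][x_1,z]+[x_1,z][z,y].
\end{equation}
The anticommutator of two traceless $2\times 2$ matrices is a scalar, and $N$ kills scalars. By Lemma \ref{l4}$(a)$, $\phi_N$ is an automorphism.

The only nonzero entry of $J(\phi_N)-I$ is the diagonal entry $-[z,y]z$. As in Case 2, $J(\psi)=I+S$ with $S$ a matrix over $C$. Consider the component of $\Tr(S)$ of multidegree $z^2y$. The element $f_\xi$ contributes to it only through its own component of multidegree $z^2y\xi$, which is zero by Lemma \ref{l2}$(b)$. So this component of $\Tr(S)$ is $-[z,y]z$.

In the same multidegree, $[B,C]+C^2$ is spanned by $[z,[z,y]]$. This element contains the word $z^2y$, and $[z,y]z$ does not. We again contradict Proposition \ref{p1}.

\smallskip

{\em Case 4: $D\geq 3$.} Choose $UT(a,b)\in\V$ with $a+b=D$. Reversal of words replaces $\V$ by the opposite variety, interchanges $a$ and $b$, and preserves stable liftability. So we may assume that $a\geq 2$.

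Let $B=K\langle z,y,u\rangle$. Define $\theta_0,\theta_1,\theta_2\in B^e$ by
\[
\theta_jh=u\cdot\big((t_1+\cdots+t_D)^j\Delta_D\big)
[z;\underbrace{y,\ldots,y}_{a-1},h,\underbrace{y,\ldots,y}_{b-1}]\cdot u,
\]
and put
\begin{equation}\label{f5}
N=\begin{pmatrix}-\theta_1&\theta_0\\ -\theta_2&\theta_1\end{pmatrix}.
\end{equation}
Substitute $D\times D$ matrices for $z,y,u$, and let $\tau$ be the trace of the first one. By Lemma \ref{l1}, $\theta_j$ acts on $M_D(K)$ as $\tau^j\theta_0$. Since
\[
\begin{pmatrix}-\tau&1\\ -\tau^2&\tau\end{pmatrix}^2=0,
\]
$N^2$ acts as zero. By Lemma \ref{l4}$(a)$, $\phi_N$ is an automorphism. It involves the five generators $z,y,u,x_1,x_2$.

Choose distinct nonzero $q_1,\ldots,q_b\in K$ and define $\eta:B\to M_b(K)$ by
\[
\eta(z)=\mathrm{diag}(q_1,\ldots,q_b),\qquad \eta(y)=\sum_{j<b}E_{j,j+1},\qquad \eta(u)=E_{b1}.
\]
Then
\[
\eta(z^{e_1}yz^{e_2}\cdots yz^{e_b}u)=q_1^{e_1}\cdots q_b^{e_b}E_{11}.
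\]
Also $\Delta_D(t_1,\ldots,t_a,q_1,\ldots,q_b)=f\Delta_a$, where
\[
f=\Delta_b(q_1,\ldots,q_b)\prod_{i=1}^a\prod_{j=1}^b(q_j-t_i)
\]
is symmetric and $f(0)\neq 0$. Hence $\theta_j$ acts on a row $v\in B^b$ as $c_jvE_{11}$. Here the $c_j$ are the elements of Proposition \ref{p2} for this $f$, with $r=a$ and $\mu=q_1+\cdots+q_b$.

Thus $J(\phi_N)$ acts by $\Gamma$ on the first coordinates of $v_{x_1}$ and $v_{x_2}$, and fixes all other coordinates. After the coordinates are reordered, Lemma \ref{l5}$(b)$ shows that the invertible matrix $J(\psi)$ is congruent to $\Gamma\oplus I$ modulo the identities of $M_a(K)$. This contradicts Proposition \ref{p2}. $\Box$

\medskip

The proof uses only two generators when $D=1$, and three when $D=2$.

\begin{corollary}\label{c1}
Let $\V$ be a nontrivial variety of associative algebras over an infinite field, and let $n\geq 5$. If every automorphism of $F_n$ becomes tame after adjoining variables, or if $\mathrm{Aut}(A_n)\to\mathrm{Aut}(F_n)$ is surjective, then $F_n$ is either the polynomial algebra or the free associative algebra.
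\end{corollary}
\Proof Over an infinite field, the only nontrivial variety of commutative unital algebras is the variety of all of them. Theorem \ref{t1} rules out every other proper variety. $\Box$

\section{Wild Automorphisms of Generic Matrix Algebras}

Let $R_{d,n}$ be the algebra of $n$ generic $d\times d$ matrices over an infinite field $K$. It is the free algebra of rank $n$ of the variety generated by $M_d(K)$. This is the case considered by Bergman, and we state the outcome separately.

\begin{theorem}\label{t2}
The following automorphisms are not stably liftable, and hence are stably wild:

$(a)$ Bergman's automorphism $(z,\ y+[z,y]^2)$ of $R_{2,2}$;

$(b)$ the automorphism $\phi_N$ of $R_{d,5}$, $d\geq 3$, given by $(\ref{f5})$ with $a=d-1$ and $b=1$.
\end{theorem}
\Proof We may assume that $K$ is algebraically closed. The algebra $M_d(K)$ satisfies the standard identity of degree $2d$ \cite{AL}, so $D=d$ for its variety. Part $(b)$ is therefore Case 4 of Theorem \ref{t1}.

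For $(a)$, take $B=K\langle z,y\rangle$, $b=1$ and $\eta(z)=\eta(y)=0$. We have
\[
[z,y]^2=[z,y]z\cdot y-[z,y]y\cdot z.
\]
So the matrix $J$ of this map is $I+S_0$, where $S_0$ has entries in $C$ and trace $[z,y]z$. The argument of Case 3 applies without change. $\Box$

\medskip

The underlying obstruction also has a statement that does not mention automorphisms.

\begin{corollary}\label{c2}
For $d\geq 2$, the group $K_1(R_{d,3})$ is not generated by the classes of the nonzero scalars.
\end{corollary}
\Proof Take $\Gamma$ from Proposition \ref{p2} with $r=d$, $f=1$ and $\mu=0$. By Lemma \ref{l1}, $(\Gamma-I)^2=0$ over $R_{d,3}$, so $\Gamma$ is invertible there. If its class came from a scalar, then some $\Gamma\oplus I$ would be a product of elementary matrices over $R_{d,3}$ and a constant diagonal matrix. Lifting the factors to $K\langle z,y,u\rangle$ would contradict Proposition \ref{p2}. $\Box$

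\end{document}
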